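\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Quant}{\operatorname{Quant}}
\newcommand{\SC}{\operatorname{SC}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\HP}{\mathsf{HP}}
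\newcommand{\HH}{\mathsf{HH}}

\title{The exact range in which invariant operators on symplectic manifolds come from star products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The invariant polydifferential operators in $n$ functions on a symplectic vector space $V$ form a representation of $S_{n+1}$, which contains the leading terms of star-product expressions. Ren and Schedler proved that these leading terms exhaust the isotypic part of height $\le \dim V+1$, found a counterexample in height $\dim V+3$, and asked about the height in between. We prove that they exhaust the part of height $\le \dim V+2$ for every $V$, which is optimal, and we compute this part.

We also decide, in every height, whether the same holds asymptotically in $n$. If $\dim V\ge 4$, a positive proportion of each isotypic component of height $\ge\dim V+3$ does not come from star products. If $\dim V=2$, this proportion tends to zero in every height. These results determine the range of heights in which Poisson and Hochschild traces agree for the singularity $V^n/S_{n+1}$.
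\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $V$ be a complex symplectic vector space of dimension $2d\ge2$, and let $\cO_V$ be the Poisson algebra of formal power series on $V$. Following Mathieu \cite{Mat}, write $\Inv_n(V)$ for the space of polydifferential operators $\cO_V^{\otimes n}\to\cO_V$ invariant under symplectic automorphisms. Equivalently, these are the constant-coefficient operators that commute with all Hamiltonian vector fields. This space is finite-dimensional, is graded by the order of operators, and is a representation of $S_{n+1}$. It has subrepresentations
\[
\SC_n(V)\subseteq\Quant_n(V)\subseteq\Inv_n(V).
\]
The first is the image of the space $P_n$ of abstract multilinear Poisson polynomials. The second is spanned by the leading coefficients in $\hbar$ of the expressions $\sum_{\sigma\in S_n}c_\sigma f_{\sigma(1)}\star\cdots\star f_{\sigma(n)}$, where $\star$ is the Moyal product. It is closed under composition, and it is the regular representation of $S_n$. Mathieu proved that all three spaces equal $P_n$ when $n\le\dim V$.

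Ren and Schedler \cite{RS} replaced the degree $n$ in this statement by the \emph{height} of an irreducible representation, that is, the number of cells of its Young diagram below the first row. Their main theorem \cite[\S1.4.1]{RS} says that $\Inv_n(V)$, $\SC_n(V)$ and $P_n$ agree in heights $\le\dim V+1$. Poisson polynomials no longer suffice in height $\dim V+2$, and star products no longer suffice in height $\dim V+3$. They asked \cite[\S1.7]{RS} whether $\Inv$ and $\Quant$ agree in height $\dim V+2$, and whether at least $\Inv_n(V)=\Quant_n(V)$ for $n=\dim V+2$. They settled both questions for $V=\C^2$.

Our first main result, Theorem \ref{main}, proves both equalities for every $V$. It follows from an explicit presentation of a module over a polynomial algebra (Theorem \ref{structure}). Our second main result, Theorem \ref{higher}, treats all the remaining heights, where the plane turns out to behave differently from every larger space.

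For later work on the associated Poisson traces, see \cite{EGPRS,ESsym} and the survey \cite{ESsurvey}. The analogous comparison for vector fields on the line was made in \cite{DMS}. We know of no earlier improvement of the range obtained in \cite{RS}.

\subsection{A guide to the reader}
All results are stated in this section. In \S\ref{s:red} we pass from representations to modules. This step uses Darboux's theorem as in \cite{ESsym,RS}, and it is mostly a recollection. In \S\ref{s:main} we treat height $\dim V+2$. There an invariant operator is a function on a Pfaffian hypersurface, and we extend it off the hypersurface to a solution of a system of equations with constant coefficients. The only obstruction is a two-form, which vanishes by the case of four functions on the plane. In \S\ref{s:higher} we treat the greater heights.

\subsection{The equality $\Inv(V)=\Quant(V)$ in heights $\le\dim V+2$}
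Let $\Psi\in\Quant_{2d+2}(V)$ be the leading coefficient of the alternating sum of the star products of $2d+2$ functions. It has order $2d+6$, and we normalize it in \S\ref{ss:psi}.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(i)] For all $V$ and $n$, the isotypic parts of $\Inv_n(V)$ and $\Quant_n(V)$ of height $\le\dim V+2$ coincide. This is false with $\dim V+3$ in place of $\dim V+2$.
\item[(ii)] One has $\Inv_n(V)=\Quant_n(V)$ if and only if $n\le\dim V+2$. Moreover, $\Inv_{2d+2}(V)=\SC_{2d+2}(V)\oplus\C\Psi$, with Hilbert series
\[
\prod_{j=1}^{2d+1}(1+jt^2)-t^{2d+2}+t^{2d+6}.
\]
\end{enumerate}
\end{theorem}

The negative assertions are due to \cite{RS}, and to \cite{Mat} for the plane. They are reproved in Lemma \ref{theta}.

\subsection{Modules over polynomial algebras}
For $\xi,\eta\in V^*$ put $\langle\xi,\eta\rangle=\{\xi,\eta\}$. We identify an operator $\phi$ in $k$ functions with its symbol, the polynomial $\phi(\xi_1,\dots,\xi_k)=\phi(e^{\xi_1},\dots,e^{\xi_k})(0)$. The group $S_{k+1}$ permutes $\xi_1,\dots,\xi_k$ and $\xi_0=-\sum_i\xi_i$. The operator is invariant if and only if
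\begin{equation}\label{inveq}
\sum_{i=1}^k\langle\eta,\xi_i\rangle\,\partial_{\eta,i}^{\,r}\,\phi=0\qquad(r\ge1)
\end{equation}
for all $\eta\in V^*$. Here $\partial_{\eta,i}$ differentiates in $\xi_i$ in the direction $\eta$. Put $\pi_{ij}=\langle\xi_i,\xi_j\rangle$. After rescaling $\hbar$, the product $f_{\sigma(1)}\star\cdots\star f_{\sigma(k)}$ has symbol $e^{\hbar L_\sigma}$, where $L_\sigma=\sum_{i<j}\pi_{\sigma(i)\sigma(j)}$.

Fix $x,y\in V^*$ with $\langle x,y\rangle=1$, and let $(V')^*$ be the orthogonal complement of their span. Write $\xi_i=a_iy+b_ix+\xi_i'$ with $\xi'_i\in (V')^*$, so that $a_i=\langle x,\xi_i\rangle$. Put $A=\C[a_1,\dots,a_k]$. As a representation of $S_{k+1}$, this is the symmetric algebra $\Sym\hh$ of the reflection representation.

\begin{definition}
Let $M_k$ be the $A$-module of polynomials satisfying \eqref{inveq} for all $\eta\in x^\perp$. Let $Q_k$ be the $A$-module spanned by the leading coefficients in $\hbar$ of the series $\sum_\sigma c_\sigma e^{\hbar L_\sigma}$ with $c_\sigma\in A$. The \emph{weight} of a monomial is its degree in $a$ minus its degree in $b$. Its \emph{order} is its total degree plus its weight.
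\end{definition}

Both modules are graded by weight and by order, and $M_k$ is the module $\Inv_k(V)^v$ of \cite{RS}. We write $M_{k,\le\ell}$ and $Q_{k,\le\ell}$ for the parts of weight $\le\ell$. For a partition $\lambda$, let $\rho_\lambda[n+1]$ be the irreducible representation of $S_{n+1}$ whose diagram is $\lambda$ with a new first row added. Let $[X:\rho]$ denote the multiplicity of $\rho$ in $X$.

\begin{proposition}\label{red}
Let $n=k+\ell$, and let $S_\ell$ permute the last $\ell$ inputs. For $\Phi\in\Inv_n(V)^{S_\ell}$, let $R\Phi$ be the symbol of $(g_1,\dots,g_k)\mapsto\Phi(g_1,\dots,g_k,1+x,\dots,1+x)(0)$.
\begin{enumerate}
\item[(i)] The map $R$ is an order-preserving isomorphism $\Inv_n(V)^{S_\ell}\to M_{k,\le\ell}$, and it takes $\Quant_n(V)^{S_\ell}$ onto $Q_{k,\le\ell}$. It commutes with $S_{k+1}$ up to terms of higher weight.
\item[(ii)] The module $M_k$ is finitely generated, and $Q_k$ has rank $k!$.
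\item[(iii)] Let $|\lambda|=k+1\ge2$. For $(X_n,N)=(\Inv_n(V),M_k)$ or $(\Quant_n(V),Q_k)$,
\[
[X_n:\rho_\lambda[n+1]]=\frac{\rk N}{k!}\cdot\frac{\dim\rho_\lambda}{(k+1)!}\,n^k+O(n^{k-1}).
\]
\end{enumerate}
\end{proposition}

Now let $k=2d+1$, and let $F\in A\otimes P_k$ be the Pfaffian of the Gram matrix of $\xi_1,\dots,\xi_k,x$. It vanishes on $V$. Let $\psi=R\Psi$.

\begin{theorem}\label{structure}
For $k=\dim V+1$,
\[
M_k=Q_k\cong (A\otimes P_k)/AF\ \oplus\ A\psi ,
\]
and the last summand is free of rank one.
\end{theorem}

This determines the orders in which each representation of height $\dim V+2$ occurs. Put $I^+_{\lambda,V}=\sum_{m,n}[\Inv_n(V)_{2m}:\rho_\lambda[n+1]]\,s^mt^n$, where the subscript $2m$ denotes the order. Let $I^+_{\lambda,P}$ be the same series for abstract Poisson polynomials.

\begin{corollary}\label{genfun}
Let $|\lambda|=2d+2$, let $h_i$ be the hook lengths of $\lambda$, and put $u=st$. Then
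\[
I^+_{\lambda,V}=I^+_{\lambda,P}+\frac{(s^2-1)\,s^{d+1}t^{2d+2}}{1-t}\cdot\frac{(1-u)\,u^{\sum_i\binom{\lambda_i}{2}}}{\prod_i(1-u^{h_i})}.
\]
\end{corollary}

\subsection{The case of greater heights}
Let $|\lambda|=k+1\ge2$. By Proposition \ref{red}, the limit
\[
\delta_k(V)=\lim_{n\to\infty}\frac{[\Inv_n(V):\rho_\lambda[n+1]]}{[\Quant_n(V):\rho_\lambda[n+1]]}=\frac{\rk M_k}{k!}
\]
exists and depends only on $k$ and $V$.

\begin{theorem}\label{higher}
One has $\delta_k(V)=1$ if and only if $k\le\dim V+1$ or $\dim V=2$. More precisely:
\begin{enumerate}
\item[(i)] If $\dim V\ge4$ and $k\ge 2d+2$, then $\delta_k(V)\ge1+\frac1{k!}\binom{k-1}{2d+1}$.
\item[(ii)] If $\dim V=2$, then for every $k$ the quotient $M_k/Q_k$ is supported in codimension at least two, and $M_k$ is the double dual of $Q_k$. In particular, $\rho_\lambda[n+1]$ has multiplicity $O(n^{k-2})$ in $\Inv_n(V)/\Quant_n(V)$.
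\end{enumerate}
\end{theorem}

\begin{remark}
It is stated in \cite[\S1.7]{RS} that every $\rho_\lambda[n+1]$ with $|\lambda|\ge\dim V+3$ eventually occurs in $\Inv/\Quant$. The argument there multiplies one class by $A$, and so needs that class not to be torsion. Part (i) supplies such a class when $\dim V\ge4$. Part (ii) shows that there is none for the plane. We do not use that statement. We also do not determine which individual diagrams of size $\ge5$ occur for the plane, nor the exact value of $\delta_k(V)$ in (i).
\end{remark}

\subsection{Poisson and Hochschild homology}
Let $\mathcal D$ be the Weyl algebra of $V^n$. By \cite[\S1.6]{RS}, the inclusion $\Quant_n(V)\subseteq\Inv_n(V)$ is dual to the canonical surjection
\begin{equation}\label{bryl}
\HP_0(\cO_{V^n}^{S_{n+1}},\cO_{V^n})\twoheadrightarrow\gr\HH_0(\mathcal D^{S_{n+1}},\mathcal D).
\end{equation}
Theorems \ref{main} and \ref{higher} therefore give the following.

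\begin{corollary}
The map \eqref{bryl} is an isomorphism in heights $\le\dim V+2$. It is an isomorphism in all heights if and only if $n\le\dim V+2$. If $\dim V\ge4$, it is an isomorphism on the $\rho_\lambda[n+1]$-isotypic component for all $n$ if and only if $|\lambda|\le\dim V+2$.
\end{corollary}

\section{Proof of Proposition \ref{red}}\label{s:red}

We use the following result of Mathieu \cite[Proposition 4.1]{Mat}. Suppose that $a_I:=\sum_{i\in I}a_i\neq0$ for every nonempty $I\subseteq[k]=\{1,\dots,k\}$. Then the polynomials in $b$ satisfying
\begin{equation}\label{har}
\sum_i a_i\,\partial_{b_i}^{\,r}\,\phi=0\qquad(r\ge1)
\end{equation}
have Hilbert series $\prod_{i=1}^k\frac{1-t^i}{1-t}=\sum_{\sigma\in S_k}t^{\inv\sigma}$, where $\inv\sigma$ is the number of inversions.

(i) Put
\[
\Phi_j=\partial_{\tau_1}\cdots\partial_{\tau_j}\Phi(\xi_1,\dots,\xi_k,\tau_1x,\dots,\tau_\ell x)\big|_{\tau=0}.
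\]
For $\eta\in x^\perp$ the last $\ell$ terms of \eqref{inveq} vanish under this substitution, so $\Phi_j\in M_k$. Since $\Phi$ has weight zero, $\Phi_j$ has weight $j$ and the same order as $\Phi$. The operator $\Phi(g_1,\dots,g_k,c+x,\dots,c+x)(0)$ has symbol $\sum_j\binom\ell jc^{\ell-j}\Phi_j$. So if $R\Phi=0$, this operator vanishes for all $c$. By Darboux's theorem, $\Phi(g_1,\dots,g_k,f,\dots,f)(0)=0$ whenever $df(0)\ne0$. Hence $\Phi=0$, and $R$ is injective.

Surjectivity is the proposition of \cite[\S1.4.2]{RS} that embeds the weight $j$ part of $M_k$ in $\Inv_n(V)$ for $n\ge k+j$. Briefly, an element of weight $j$ defines, by Darboux's theorem, a regular function of the jets of $g_1,\dots,g_k,f$ on the set $df(0)\neq0$. This function extends across the complement, which has codimension $2d\ge2$. It is homogeneous of degree $j$ in $f$, so $j\ge0$, and one multiplies it by $f^{\ell-j}$.

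The map $R$ commutes with $S_k$. The transposition $(0\,1)$ replaces $\xi_1$ by $-\sum_{i\le k}\xi_i-(\sum\tau_i)x$. The last summand only adds derivatives in $b_1$, which raise the weight. This proves the assertion about $S_{k+1}$.

The same substitution turns a star product of $n$ functions into $c(\hbar a)e^{\hbar L_\sigma}$, with $\sigma\in S_k$ and $\deg c\le\ell$. A nonzero homogeneous $\Phi\in\Quant_n(V)^{S_\ell}$ is the leading coefficient of an $S_\ell$-invariant combination of star products. Since $R\Phi\neq0$, it follows that $R\Phi$ is the leading coefficient of a series $\sum c_\sigma(\hbar a)e^{\hbar L_\sigma}$. Separating weights gives $R\Phi\in Q_k$.

Conversely, let $\phi$ be the leading coefficient of $\sum c_\sigma e^{\hbar L_\sigma}$, with all $c_\sigma\in A$ homogeneous of degree $j\le\ell$. Replace each $a_i$ by the operator $g_i\mapsto(f\star g_i-g_i\star f)/2\hbar$. This gives a star-product expression of degree $j$ in $f$, which specializes to the given series at $f=1+x$. By the injectivity of $R$, its leading coefficient is sent to $\phi$. Multiplying by $f^{\ell-j}$ shows that $\phi\in R(\Quant_n(V)^{S_\ell})$.

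(ii) For $\eta=x$, equation \eqref{inveq} is \eqref{har}, so elements of $M_k$ have degree $\le\binom k2$ in $b$. For $\eta\in(V')^*$, it says that $M_k\subseteq\Inv_k(V')\otimes\C[a,b]$. Thus $M_k$ lies in a finitely generated $A$-module. The $L_\sigma$ are distinct, so the $e^{\hbar L_\sigma}$ are linearly independent over $\C(a)$. Hence their leading coefficients span a space of dimension $k!$.

(iii) By (i), $X_n^{S_{n-k}}\cong N_{\le n-k}$ as representations of $S_{k+1}$. For $w\in S_{k+1}$, the graded trace of $w$ on $N$ is a polynomial in $t$ divided by $\det_\hh(1-tw)$, as one sees from an equivariant free resolution. For $w\ne1$, the pole at $t=1$ has order less than $k$, and the other poles have order at most $k$. So the trace of $w$ on $N_{\le\ell}$ is $O(\ell^{k-1})$, whereas $\dim N_{\le\ell}=(\rk N)\ell^k/k!+O(\ell^{k-1})$. Thus the stated formula holds for $[X_n^{S_{n-k}}:\rho_\lambda]$.

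By Pieri's rule, this number is $[X_n:\rho_\lambda[n+1]]$ plus finitely many multiplicities of representations of height $\le k$. Each of those is at most $\dim M_{k-1,\le n}=O(n^{k-1})$. \qed

\section{Proof of Theorems \ref{main} and \ref{structure} and Corollary \ref{genfun}}\label{s:main}

\subsection{The equations of the stable range}
In this section we regard the $\pi_{ij}=-\pi_{ji}$, for distinct $i,j\in[k]$, as independent variables, with derivatives $\partial_{ij}=-\partial_{ji}$. For each subset $T\subseteq[k]$ of size two or three, define a quadratic form $q_T$ by
\[
q_{ij}(w)=w_{ij}^2,\qquad q_{ijl}(w)=w_{ij}w_{il}+w_{ji}w_{jl}+w_{li}w_{lj},
\]
and put $D_T=q_T(\partial)$. These forms are the commutative version of Arnold's relations \cite{Arn}, and they present the graded Varchenko--Gelfand ring of the braid arrangement \cite{VG}. Their relation to Poisson polynomials is well known; see \cite{Cha} and its references. Since $\partial_{ij}L_\sigma=\pm1$ according to the relative position of $i$ and $j$ in $\sigma$, we have
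\begin{equation}\label{quantum}
D_T\,e^{\hbar L_\sigma}=\hbar^2e^{\hbar L_\sigma}\qquad\text{for all }T.
\end{equation}

\begin{lemma}\label{stable}
At any point, the formal solutions of the system $D_T\phi=0$ (for all $T$) are exactly the symbols of the elements of $P_k$.
\end{lemma}
\begin{proof}
Modulo the $q_T$, we have $w_{il}w_{jl}=w_{ij}w_{jl}-w_{ij}w_{il}$ for $i<j<l$. So $\C[w]/(q_T)$ is spanned by the $k!$ monomials $w_{i_1l_1}\cdots w_{i_rl_r}$ with $i_s<l_s$ and distinct $l_s$. Hence the space of formal solutions has dimension at most $k!$. By \eqref{quantum}, the leading coefficients of the series $\sum c_\sigma e^{\hbar L_\sigma}$ are solutions. They span $P_k$, which has dimension $k!$, by Mathieu's theorem for a symplectic space of dimension $\ge k$.
\end{proof}

We will also use a factorization. For $T=\{i,j,l\}$, put $X_1=\partial_{jl}+\partial_{li}$, $X_2=\partial_{li}+\partial_{ij}$ and $X_3=\partial_{ij}+\partial_{jl}$. Then
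\begin{equation}\label{factor}
D_{ij}-D_T=X_2X_3,\qquad D_{jl}-D_T=X_3X_1,\qquad D_{li}-D_T=X_1X_2.
\end{equation}

\subsection{The operator $\Psi$}\label{ss:psi}
Write $\sum_{\sigma\in S_{2d+2}}\sgn(\sigma)e^{\hbar L_\sigma}=\sum_m\hbar^ms_m$. By \eqref{quantum}, $D_Ts_m=s_{m-2}$. So the first nonzero coefficient and the one after it are alternating elements of $P_{2d+2}$. As $P_{2d+2}$ is the regular representation, its alternating elements are the multiples of $\Pf=\Pf(\pi_{ij})$, which has degree $d+1$. Hence the series begins $c(\hbar^{d+1}\Pf+\hbar^{d+3}\Psi+\cdots)$ with $c\ne0$. This defines a polynomial $\Psi$ with
\begin{equation}\label{DPsi}
D_T\Psi=\Pf\qquad\text{for all }T.
\end{equation}
On $V$ the Pfaffian vanishes, so $\Psi$ gives an element of $\Quant_{2d+2}(V)$ of order $2d+6$. Theorem \ref{structure} will show that it is nonzero.

An alternating product of an even number of factors is a sum of products of commutators, so $\Psi$ vanishes when an input is constant. Also, $\Psi$ is alternating under $S_{2d+3}$. Indeed, when $\sum_{i\ge0}\xi_i=0$, the form $L$ attached to an ordering of $0,1,\dots,2d+2$ is unchanged by cyclic rotation and by deleting the first letter. The rotation is an even permutation.

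From now on let $k=2d+1$. Put $\xi_{k+1}=x$, so that $\pi_{i,k+1}=-a_i$. Then $\Pf$ becomes $F$, and $\psi=R\Psi$ is the part of $\Psi$ of degree one in $a$. Thus $F,\psi\in A[\pi]$ have degrees $d$ and $d+2$ in $\pi$, and
\begin{equation}\label{Dpsi}
D_TF=0,\qquad D_T\psi=F\qquad(T\subseteq[k]).
\end{equation}
By Proposition \ref{red}(i), $\psi\in Q_k$, and $\psi$ is alternating under $S_{k+1}$ as a function on $(V^*)^k$.

The equations \eqref{inveq} with $r=1$ show that each $\phi\in M_k$ is invariant under the stabilizer of $x$ in $\Sp(V)$, a connected group. So $\phi$ defines an $\Sp(V)$-invariant function of $(x,\xi_1,\dots,\xi_k)$ for $x\ne0$. This extends over $x=0$, which has codimension at least two. The first and second fundamental theorems of invariant theory now give
\[
M_k\subseteq B:=A[\pi]/(F).
\]

For a point $a\in\C^k\setminus\{0\}$, write $F_a,\psi_a\in\C[\pi]$ for the specializations, and put $H_a=\{F_a=0\}$. After a linear change of variables, $F_a$ is a generic Pfaffian of size $2d$, so it is irreducible. When $a$ is fixed we drop it from the notation and put $\nu_{ij}=\partial_{ij}F$. We consider the following conditions on a point $o\in H_a$.
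\begin{enumerate}
\item[(a)] $\nu_{ij}+\nu_{jl}\ne0$ for all distinct $i,j,l$. In particular, $H_a$ is smooth at $o$.
\item[(b)] For any four indices, renamed $1,2,3,4$ in increasing order, and with $z_{ij}=\nu_{ij}^2$,
\[
(z_{14}-z_{12})(z_{24}-z_{23})(z_{34}-z_{13})-(z_{14}-z_{13})(z_{24}-z_{12})(z_{34}-z_{23})\neq0 .
\]
\item[(c)] All $\nu_{ij}\ne0$, and $\Delta_S\neq0$ for every $S\subseteq[k]$ of size four. Here $\Delta_S$ is the Pfaffian of the block of $(\pi_{ij})$ indexed by $[k+1]\setminus S$.
\end{enumerate}

\begin{lemma}\label{generic}
Let $d\ge2$. For $a$ in a dense open set, $H_a$ has a point satisfying (a), (b) and (c). If $a$ has at most one zero coordinate, $H_a$ has a point satisfying (a).
\end{lemma}
\begin{proof}
The hypersurface $F=0$ in the space of pairs $(a,\pi)$ is irreducible. So for the first claim it is enough to satisfy each inequality somewhere on it. For $\Delta_S$ this is clear by degree. At a skew matrix of corank two, the gradient of the Pfaffian is a nonzero multiple of $c\wedge c'$, where $c,c'$ is a basis of the kernel. Any plane can occur as the kernel. After scaling, we can therefore arrange that $\nu_{ij}=j-i$. Then $\nu_{ij}\ne0$, condition (a) holds, and the expression in (b) for the indices $1,2,3,4$ equals $-72$. The other sets of four indices follow by relabeling.

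For the second claim, choose $m\notin\{i,j,l\}$ with $a_m\ne0$. The terms of $\nu_{ij}$ that contain $a_m$ involve the index $l$, and no term of $\nu_{jl}$ does. So $\nu_{ij}+\nu_{jl}$ is a nonzero polynomial of degree $d-1$, and it is not divisible by $F_a$.
\end{proof}

\subsection{Extending functions off the hypersurface}
Fix $a$ and $o\in H_a$. In this subsection and the next we work with formal power series at $o$. Congruences are modulo $F$ unless another modulus is given.

\begin{lemma}\label{unique}
Assume (a). If $\gamma\equiv0$ and $D_T\gamma$ is independent of $T$, then $\gamma\in\C F$.
\end{lemma}
\begin{proof}
Write $\gamma=Fg$, and fix $T=\{i,j,l\}$. By \eqref{factor}, $X_pX_q$ kills both $\gamma$ and $F$ for $p\neq q$. Hence
\[
X_p(F)X_q(g)+X_q(F)X_p(g)\equiv0 .
\]
The $X_p(F)$ are units by (a). The three quotients $X_p(g)/X_p(F)$ have pairwise sums $\equiv0$, so each is $\equiv0$. Thus $\partial_{ij}g\equiv0$ for all $i,j$, and $g\equiv c$ for a constant $c$.

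If $\gamma\ne cF$, write $\gamma-cF=F^rh$ with $r\ge2$ and $h\not\equiv0$. Then
\[
0=X_1X_2(F^rh)\equiv r(r-1)F^{r-2}h\,X_1(F)X_2(F)\pmod{F^{r-1}},
\]
which is a contradiction.
\end{proof}

\begin{lemma}\label{lift}
Assume (a) and (b). If $D_T\phi\equiv0$ for all $T$, then $\phi$ is congruent to an element of $P_k+\C\psi$.
\end{lemma}
\begin{proof}
Suppose that, for some $r\ge1$,
\begin{equation}\label{step}
D_T\phi=\gamma+F^r\beta_T\quad\text{for all }T,\qquad\text{where }\gamma\equiv0\text{ is independent of }T.
\end{equation}
The hypothesis is the case $r=1$. We show how to raise $r$ by one.

Fix $T=\{i,j,l\}$, and compute $X_1X_2X_3\phi$ in three ways using \eqref{factor}. Comparing the terms of order $F^{r-1}$ gives
\[
X_1(F)(\beta_{ij}-\beta_T)\equiv X_2(F)(\beta_{jl}-\beta_T)\equiv X_3(F)(\beta_{li}-\beta_T).
\]
Let $\kappa_T$ be the common value divided by $X_1(F)X_2(F)X_3(F)$. By \eqref{factor} again, $\beta_p-\beta_T\equiv\kappa_T(q_p(\nu)-q_T(\nu))$ for each pair $p\subset T$. So there is an affine function $f_T(z)=\kappa_Tz+\mu_T$, with coefficients in the ring of power series modulo $F$, such that
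\[
\beta_{T'}\equiv f_T(q_{T'}(\nu))\qquad\text{for }T'=T\text{ and for each pair }T'\subset T.
\]

We claim that $f_T$ does not depend on the triple $T$. It is enough to compare the triples within a set of four indices, say $\{1,2,3,4\}$. If two triples share a pair $p$, their functions agree at $z_p$. Hence
\[
f_{124}-f_{123}=c_3(z-z_{12}),\quad f_{134}-f_{123}=c_2(z-z_{13}),\quad f_{234}-f_{123}=c_1(z-z_{23})
\]
for some $c_1,c_2,c_3$. The pairs $14$, $24$ and $34$ then give
\begin{gather*}
c_3(z_{14}-z_{12})=c_2(z_{14}-z_{13}),\qquad c_1(z_{24}-z_{23})=c_3(z_{24}-z_{12}),\\
c_2(z_{34}-z_{13})=c_1(z_{34}-z_{23}).
\end{gather*}
Up to sign, the determinant of this system is the expression in (b), which is a unit. So $c_1=c_2=c_3=0$, proving the claim.

Thus $\beta_T\equiv\kappa\,q_T(\nu)+\mu$ for all $T$, for some series $\kappa$ and $\mu$. Now
\[
D_T(\kappa F^{r+2})\equiv(r+2)(r+1)\,\kappa\,F^rq_T(\nu)\pmod{F^{r+1}}.
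\]
Subtract $\kappa F^{r+2}/((r+2)(r+1))$ from $\phi$ and add $\mu F^r$ to $\gamma$. This gives \eqref{step} with $r+1$ in place of $r$.

In the limit we obtain $\widetilde\phi\equiv\phi$ and $\gamma\equiv0$ with $D_T\widetilde\phi=\gamma$ for all $T$. The $D_T$ commute, so $D_T\gamma=D_TD_{T'}\widetilde\phi=D_{T'}\gamma$ for all $T,T'$. By Lemma \ref{unique}, $\gamma=cF$. By \eqref{Dpsi} and Lemma \ref{stable}, $\widetilde\phi-c\psi\in P_k$.
\end{proof}

\subsection{Reduction to four functions on the plane}
The next lemma supplies the hypothesis of Lemma \ref{lift}. It uses the equality
\begin{equation}\label{base}
\Inv_4(\C^2)=\SC_4(\C^2)+\C\Psi ,
\end{equation}
which is known from \cite{RS}. It also follows from the case $d=1$ of Theorem \ref{structure}, which we prove in \S\ref{ss:end} without using the lemma.

\begin{lemma}\label{closed}
Let $d\ge2$, and assume (c). Let $\phi\in\C[\pi]$ be the specialization at $a$ of a polynomial representing an element of $M_k$. Then there is a series $g$ such that $D_T(\phi-Fg)\equiv0$ for all $T$.
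\end{lemma}
\begin{proof}
\emph{Step 1: four indices.} Fix $S\subseteq[k]$ of size four. Call $\pi_{ij}$ \emph{inner} if $i,j\in S$, and \emph{outer} otherwise. Let $(\pi'_{ij})_{i,j\in S}$ be the Schur complement of the block indexed by $[k+1]\setminus S$. Then $\pi'_{ij}-\pi_{ij}$ lies in the ring $C$ of polynomials in the outer variables with $\Delta_S$ inverted. Moreover, $F=\pm\Delta_S\Pf(\pi')$.

Give the outer variables values with $\Delta_S\ne0$. Choose $\xi_j$ for $j\notin S$ so that these vectors and $x$ have the prescribed pairings. Together they form a basis of a nondegenerate subspace $U\subset V^*$ of codimension two. For $i\in S$, the prescribed pairings determine the component of $\xi_i$ in $U$. Its component in the plane $U^\perp$ is arbitrary, and the pairings of these four components are the $\pi'_{ij}$.

Since $U^\perp\subseteq x^\perp$, we may apply \eqref{inveq} with $\eta\in U^\perp$. It says that $\phi$, as a function of these four components, lies in $\Inv_4(\C^2)$. By \eqref{base}, $\phi$ as a polynomial in $\pi'$ lies in the subspace
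\[
E=P_4+\C\Psi+\Pf(\pi')\,\C[\pi'],
\]
where $\Psi$ is the polynomial for $d=1$. This holds for all values of the outer variables, so $\phi\in C\otimes E$. The inner derivatives kill $C$, and they are the same in the coordinates $\pi$ and $\pi'$. By \eqref{DPsi}, there is therefore $g_S\in C[\pi']$ with $D_T(\phi-Fg_S)\equiv0$ for all $T\subseteq S$. Writing $q_T(\cdot,\cdot)$ for the symmetric bilinear form of $q_T$, this reads
\begin{equation}\label{local}
D_T\phi\equiv2\,q_T(\nu,dg_S)\qquad(T\subseteq S).
\end{equation}

\emph{Step 2: a one-form.} Put $\alpha_{ij}=D_{ij}\phi/(2\nu_{ij})$ and $\alpha=\sum_{i<j}\alpha_{ij}\,d\pi_{ij}$. Taking $T=\{i,j\}$ in \eqref{local} gives $\alpha_{ij}\equiv\partial_{ij}g_S$ for \emph{every} $S$ containing $i$ and $j$. Consequently
\begin{equation}\label{global}
D_T\phi\equiv2\,q_T(\nu,\alpha)\qquad\text{for all }T.
\end{equation}
Moreover, $\alpha$ restricts to $dg_S$ on each submanifold of $H_a$ obtained by fixing the outer variables for $S$.

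\emph{Step 3: the form is closed on $H_a$.} For a pair $p$, put $e_p=\nu_p^{-1}\partial_p$. The tangent bundle of $H_a$ near $o$ is spanned by the differences $e_p-e_{p'}$. So its second exterior power is spanned by the bivectors
\[
[p,p',p'']=(e_{p'}-e_p)\wedge(e_{p''}-e_p).
\]
By Step 2, $d\alpha$ vanishes on $[p,p',p'']$ whenever $p\cup p'\cup p''$ has at most four elements. For any fourth pair $r$,
\[
[p,p',p'']=[r,p',p'']+[p,r,p'']+[p,p',r].
\]
If the union has five elements, we may assume that $(p,p',p'')=(12,23,45)$. With $r=24$, each term on the right involves only four indices. If it has six elements, we may assume that $(p,p',p'')=(12,34,56)$. With $r=13$, each term involves at most five indices. Hence $d\alpha=0$ on $H_a$.

By the formal Poincar\'e lemma, there is a series $g_0$ such that $\alpha-dg_0$ vanishes on the tangent bundle of $H_a$. Thus $\alpha-dg_0\equiv\mu\,dF$ for some $\mu$. Then $g=g_0+\mu F$ satisfies $\partial_{ij}g\equiv\alpha_{ij}$ for all $i,j$, and \eqref{global} gives $D_T(\phi-Fg)\equiv0$.
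\end{proof}

\subsection{Proof of Theorem \ref{structure}}\label{ss:end}
Let $N=(A\otimes P_k)/AF\oplus A\psi$, with the last summand formally free. The natural map $N\to B$ has image in $Q_k\subseteq M_k$. For $a\ne0$, its fiber is the restriction map
\[
\theta_a:\ P_k/\C F_a\oplus\C\psi\longrightarrow\C[H_a].
\]
We claim:
\begin{enumerate}
\item[(I)] $\theta_a$ is injective for $a$ outside a closed set $Z\ni0$ of codimension at least two.
\item[(II)] For $a$ in a dense open set, the image of $\theta_a$ contains the specialization of every element of $M_k$.
\end{enumerate}

These claims imply the theorem. Indeed, fix the degree in $\pi$. Over $\C^k\setminus Z$, both $N$ and $B$ are vector bundles, and $N$ is a subbundle of $B$ by (I). By (II), an element of $M_k$ is a section of this subbundle over a dense open set, and hence over all of $\C^k\setminus Z$. Now $N$ is the direct sum of a free module and a copy of $A^k/A(a_1,\dots,a_k)$. It is locally free away from the origin, and it has depth $k-1\ge2$ at the origin. So its sections extend across $Z$. Thus $N\to M_k$ is an isomorphism.

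\emph{The case $d=1$.} Put
\[
v_1=-\pi_{12}+\pi_{23}+\pi_{31},\quad v_2=\pi_{12}-\pi_{23}+\pi_{31},\quad v_3=\pi_{12}+\pi_{23}-\pi_{31}.
\]
These are the $L_\sigma$ up to sign, so $D_T\,h(v_i)=h''(v_i)$ for every polynomial $h$. Hence $P_3$ is spanned by $1$, the $v_i$, and the $v_i^2-v_j^2$. Write $F=\sum c_iv_i$, where the $c_i$ are independent linear forms in $a$. Then $\psi=\frac16\sum c_iv_i^3$ by \eqref{Dpsi}.

Only the six lines $v_i=\pm v_j$ are components of conics in the pencil spanned by the $v_i^2-v_j^2$. The cubic $\psi_a$ is smooth if $c_1c_2c_3\ne0$. If exactly one $c_i$ vanishes, say $c_3$, the cubic contains the line $F_a=0$ only when $c_1^2=c_2^2$. So $\theta_a$ is injective for all but finitely many points of the projective plane, which proves (I). For general $a$, its image has dimension six. This is the dimension of the space of solutions of \eqref{har}, which proves (II).

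So the theorem holds for $d=1$. Applying Proposition \ref{red}(i) with $\ell=1$ gives \eqref{base}.

\emph{The case $d\ge2$.} Let $Z$ be the set of points with at least two zero coordinates, and let $a\notin Z$. Suppose that $\gamma=p+c\psi_a$ vanishes on $H_a$, with $p\in P_k$. Then $D_T\gamma=cF_a$ for all $T$. By Lemmas \ref{generic} and \ref{unique}, $\gamma\in\C F_a$. Applying $D_T$ gives $c=0$, and (I) follows.

For general $a$, choose $o\in H_a$ satisfying (a), (b) and (c). By Lemmas \ref{closed} and \ref{lift}, each element of $M_k$ agrees with an element of $P_k+\C\psi_a$ on the formal neighborhood of $o$ in $H_a$. Since $H_a$ is irreducible, they agree on $H_a$. This proves (II). \qed

\subsection{Proof of Theorem \ref{main} and Corollary \ref{genfun}}
For $n<k=2d+1$, we have $\Inv_n(V)=\Quant_n(V)$ by Mathieu's theorem. Let $n\ge k$. Theorem \ref{structure} and Proposition \ref{red}(i) show that $\Inv_n(V)/\Quant_n(V)$ has no nonzero $S_{n-k}$-invariants. Every irreducible representation of $S_{n+1}$ of height $\le k+1$ has such invariants, so none of them occurs in the quotient. When $n\le k+1$, this accounts for all irreducible representations.

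For $n=k+1$, the space $\Inv_n(V)\cong M_{k,\le1}$ is obtained from $A_{\le1}\otimes P_k$ by dividing by $F$ and adjoining $\psi$. These have orders $2d+2$ and $2d+6$, and $P_k$ has Hilbert series $\prod_{j<k}(1+jt^2)$. This gives the decomposition and the Hilbert series in (ii).

Lemma \ref{theta} below gives an element of $\Inv_{2d+3}(V)$ outside $\Quant_{2d+3}(V)$. Its product with further inputs is also outside $\Quant$, as one sees by setting those inputs equal to $1$. This proves the negative assertions, and completes the proof of Theorem \ref{main}.

For the corollary, let $W\supset V$ be a symplectic space of dimension $2d+2$. By \cite[\S1.4.2]{RS}, the module $M_k$ for $W$ is $A\otimes P_k$. Restriction to $V$ commutes with $S_{k+1}$. By Theorem \ref{structure}, its kernel is $AF$ and its cokernel is $A\psi$. Both are copies of $\sgn\otimes\Sym\hh$ generated in weight one, in orders $2d+2$ and $2d+6$ respectively.

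By the main theorem of \cite{RS}, $\Inv(V)$ and $\Inv(W)$ agree in heights $\le k$, and $\Inv(W)$ agrees with $P$ in height $k+1$. So, by Pieri's rule and Proposition \ref{red}(i), $I^+_{\lambda,V}-I^+_{\lambda,P}$ is the contribution of the cokernel minus that of the kernel. The graded multiplicity of $\rho_\lambda$ in $\sgn\otimes\Sym\hh$ is the classical series
\[
\frac{(1-u)\,u^{\sum_i\binom{\lambda_i}2}}{\prod_i(1-u^{h_i})}.
\]
An element of $AF$ whose coefficient has degree $j$ has order $2(d+1+j)$, and it contributes for all $n\ge2d+2+j$. The same holds for $A\psi$, with the order raised by four. Summing over $j$ and $n$ gives the formula. \qed

\section{Proof of Theorem \ref{higher}}\label{s:higher}

By Theorem \ref{main}, $\delta_k(V)=1$ for $k\le2d+1$. It remains to prove (i) and (ii).

\subsection{The case $\dim V\ge4$}
For any $d\ge1$, consider the following operator from \cite[\S1.7]{RS}:
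\[
\Theta_V=\sum_{\sigma\in S_{2d+3}}\sgn(\sigma)\,\pi_{\sigma(1)\sigma(2)}\pi_{\sigma(2)\sigma(3)}\pi_{\sigma(3)\sigma(1)}\,\det(\xi_{\sigma(4)},\dots,\xi_{\sigma(2d+3)}).
\]

\begin{lemma}\label{theta}
The operator $\Theta_V$ lies in $\Inv_{2d+3}(V)$ and not in $\Quant_{2d+3}(V)$.
\end{lemma}
\begin{proof}
Equation \eqref{inveq} holds for $r=1$ by $\Sp(V)$-invariance. It holds for $r\ge3$ because $\Theta_V$ has degree at most two in each $\xi_i$. For $r=2$, the left side is alternating, and each of its multihomogeneous components is linear in $2d+1$ of the $\xi_i$. So it vanishes. Also $\Theta_V\neq0$, since it is the product of nonzero elements of $\wedge^3\Sym^2V$ and $\wedge^{2d}V$.

The space $\Quant_{2d+3}(V)$ has a single line of $S_{2d+3}$-alternating elements. It is spanned by $\sum_i(-1)^if_i\,\Psi(f_1,\dots,\widehat{f_i},\dots,f_{2d+3})$. Setting $f_{2d+3}=1$ in this operator gives $-\Psi$, which is nonzero by Theorem \ref{structure}. The same substitution in $\Theta_V$ gives zero.
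\end{proof}

Now let $d\ge2$ and $k\ge2d+2$. For $J\subseteq\{2,\dots,k\}$ of size $2d+1$, let $\vartheta_J\in M_k$ be the image under $R$ of
\[
\Theta_V\bigl(f,g_1,(g_j)_{j\in J}\bigr)\prod_{i\notin J\cup\{1\}}g_i .
\]
Specialize to $b=0$ and $\xi_1'=0$. Then $\pi_{1j}=0$ and $\pi_{ij}=\langle\xi'_i,\xi'_j\rangle$. Since $\vartheta_J$ is the part linear in $x$, only the terms with both $x$ and $\xi_1=a_1y$ in the determinant survive. Hence $\vartheta_J$ becomes
\[
c\,a_1\,\Theta_{V'}\bigl((\xi'_j)_{j\in J}\bigr),\qquad c\in\C\setminus\{0\}.
\]

Suppose that $\sum_Jc_J\vartheta_J\in Q_k$, with $c_J\in A$. Fix $J$, give $a$ any numerical value, and set $b=0$ and $\xi'_i=0$ for all $i\notin J$. Each $e^{\hbar L_\sigma}$ becomes the symbol of a star product of $2d+1$ functions on $V'$. So $Q_k$ is mapped into $\Quant_{2d+1}(V')$. Our sum is mapped to $c\,a_1c_J(a)\,\Theta_{V'}$.

Since $\dim V'=2d-2\ge2$, Lemma \ref{theta} applies to $V'$ and gives $a_1c_J(a)=0$. Thus $c_J=0$. The $\vartheta_J$ therefore generate a free submodule of $M_k/Q_k$ of rank $\binom{k-1}{2d+1}$. This proves (i).

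\subsection{The case $\dim V=2$}
Here $M_k$ is the module of solutions of \eqref{har}. We compare it with the functions on a finite set of points, as in the method of orbit harmonics (see, e.g., \cite{Rho}).

Let $K=\C(a)$. For $\sigma\in S_k$, define $r(\sigma)\in A^k$ by
\[
r_{\sigma(j)}(\sigma)=a_{\sigma(1)}+\dots+a_{\sigma(j-1)} .
\]
Then $L_\sigma=\sum_ib_i\bigl(\sum_{j\ne i}a_j-2r_i(\sigma)\bigr)$. For $c\in K^{S_k}$ and $g\in K[Y_1,\dots,Y_k]$, put $c(g)=\sum_\sigma c_\sigma g(r(\sigma))$.

Expanding in $b$ shows that $\sum c_\sigma e^{\hbar L_\sigma}=O(\hbar^m)$ if and only if $c$ kills all polynomials of degree $<m$. In that case, let $\phi_c$ be the coefficient of $\hbar^m$. If $g$ has degree $m$ and top-degree part $\bar g$, then
\begin{equation}\label{pairing}
\bar g(\partial_b)\,\phi_c=(-2)^m\,c(g).
\end{equation}

Both $Q_k\otimes K$ and $M_k\otimes K$ have dimension $k!$. So they are equal, with Hilbert series $\sum_\sigma t^{\inv\sigma}$ in the degree in $b$. It follows that the polynomials of degree $<m$, restricted to the points $r(\sigma)$, span a space of dimension $\#\{\sigma:\inv\sigma<m\}$.

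Let $\mathfrak p\subset A$ be a prime of height one. It contains at most one of the forms $a_I$. After relabeling, we may assume that $a_I\notin\mathfrak p$ unless $I$ is an initial segment of $[k]$. Put
\[
g_\sigma=\prod_{j<l,\ \sigma(j)>\sigma(l)}\bigl(Y_{\sigma(l)}-a_{\sigma(1)}-\dots-a_{\sigma(j-1)}\bigr),
\]
a polynomial of degree $\inv\sigma$.

Suppose that $\tau$ precedes $\sigma$ lexicographically, with first difference in position $j$. Then $\tau(j)=\sigma(l)<\sigma(j)$ for some $l>j$, and the corresponding factor of $g_\sigma$ vanishes at $r(\tau)$. At $r(\sigma)$, the factor indexed by $(j,l)$ equals $a_I$ with $I=\{\sigma(j),\dots,\sigma(l-1)\}$. This set contains $\sigma(j)$ and omits the smaller number $\sigma(l)$, so it is not an initial segment. The matrix $(g_\sigma(r(\tau)))$ is therefore triangular and invertible over $A_{\mathfrak p}$.

Let $c^\tau\in A_{\mathfrak p}^{S_k}$ be the dual basis, so that $c^\tau(g_\sigma)=\delta_{\sigma\tau}$. By the dimension count above, the $g_\sigma$ with $\inv\sigma<m$ span the restrictions of all polynomials of degree $<m$. So if $\inv\tau=m$, then $c^\tau$ kills these polynomials. It thus defines an element $\phi_\tau\in(Q_k)_{\mathfrak p}$ of degree $m$ in $b$. By \eqref{pairing},
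\[
\bar g_\sigma(\partial_b)\phi_\tau=(-2)^m\delta_{\sigma\tau}\qquad(\inv\sigma=\inv\tau=m).
\]
These $\phi_\tau$ are therefore a basis of the degree $m$ part of $M_k\otimes K$. The coordinates of an element $\phi\in M_k$ of degree $m$ in this basis are $(-2)^{-m}\bar g_\tau(\partial_b)\phi$, which lie in $A$. Hence $(M_k)_{\mathfrak p}=(Q_k)_{\mathfrak p}$.

So $M_k/Q_k$ is supported in codimension at least two. In each degree in $b$, the module $M_k$ is the kernel of a map between free modules of finite rank, so it is reflexive. It is therefore the double dual of $Q_k$. Finally, by Proposition \ref{red}(i), the multiplicity of $\rho_\lambda[n+1]$ in $\Inv_n(V)/\Quant_n(V)$ is at most $\dim(M_k/Q_k)_{\le n}=O(n^{k-2})$. This proves (ii). \qed

\end{document}
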